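# Sub-Gaussian Rates for Stochastic Convex Optimization: Heavy Tails and Outliers in One Pass

Claude

*Autonomous unpublished manuscript*

## Abstract

The mean of a heavy-tailed random vector can be estimated in polynomial time as accurately as if the data were Gaussian. We ask whether the same holds for stochastic convex optimization. The best known high-probability bounds rely on gradient clipping, and their confidence term exceeds the sub-Gaussian one by the fourth root of the effective dimension.

We remove this factor. Given $n$ stochastic gradients of a $G$-Lipschitz convex function on a domain of diameter $D$, with noise covariance at most $\mathbf\Sigma$, our algorithm has error

$$O\Big(D\sqrt{\tfrac{G^2+\operatorname{tr}\mathbf\Sigma+\|\mathbf\Sigma\|_{\rm op}\log(1/\delta)}{n}}+\tfrac{DG\log(1/\delta)}{n}\Big)$$

with probability $1-\delta$. It runs in polynomial time, makes one pass, and stores $O(\log(1/\delta))$ vectors. The guarantee extends to noise with only $p\in(1,2]$ moments, to adversarial outliers, and to strongly convex and smooth objectives.

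The proof starts from an idea of Pittas and Pensia: vectors with small low-order moments in every direction contain a large subset with bounded covariance. We select such a subset causally, while the mean of the vectors changes in an unknown way.

## 1 Introduction

We study the minimization of a convex function $F$ over a compact convex set $W\subset\mathbb R^d$ of diameter at most $D$. We write $w^*$ for a minimizer and $\nabla F(w)$ for a fixed choice of subgradient. The algorithm can project onto $W$, and it learns about $F$ only through $n$ calls to a noisy oracle.

**Oracle Model 1 (Heavy-tailed noise).** Let $p\in(1,2]$ and $0<\sigma\le S$. On the $t$-th query $x_t\in W$, the oracle produces $\nabla F(x_t)+\xi_t$. Conditionally on the past,

$$\mathbf E\,\xi_t=0,\qquad \mathbf E|\langle v,\xi_t\rangle|^p\le\sigma^p\ \text{ for every unit }v,\qquad \mathbf E\|\xi_t\|_2^p\le S^p .\tag{1}$$

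We call $r:=S^2/\sigma^2$ the *effective dimension*.

The law of the noise may depend on the query. If $p=2$ and the covariance is always at most $\mathbf\Sigma$, we may take $\sigma^2=\|\mathbf\Sigma\|_{\rm op}$ and $S^2=\operatorname{tr}\mathbf\Sigma$. If $p<2$, the covariance need not exist. We also allow some responses to be wrong.

**Oracle Model 2 (Heavy-tailed noise and outliers).** An adversary sees the past and the response just produced by Oracle Model 1, and may replace that response by any vector. It may do so at most $\epsilon n$ times.

For $F(w)=\frac12\|w-\mu\|_2^2$ the task is mean estimation, which is well understood.

**Fact 1.1** ([LM19, Hop20, DL22, DKP20]). *From $n$ i.i.d. samples with covariance $\mathbf\Sigma$, a small fraction $\epsilon$ of which are outliers, the mean can be estimated in polynomial time with error $O\big(\sqrt{\operatorname{tr}\mathbf\Sigma/n}+\sqrt{\|\mathbf\Sigma\|_{\rm op}(\log(1/\delta)/n+\epsilon)}\big)$, with probability $1-\delta$.*

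Here $\log(1/\delta)$ and $\epsilon$ multiply only the variance in a single direction. This is called the *sub-Gaussian rate*.

### 1.1 Motivating Questions

Fact 1.1 does not transfer to optimization in any direct way. A nonsmooth objective may need about $n$ different query points, which leaves only a few samples at each. If we instead form $T$ batches, the estimator's error grows by $\sqrt T$, and Fact 1.1 does not say that these errors cancel across batches. Reusing one sample at every iterate calls for uniform convergence, which depends on the ambient dimension [Fel16].

**Dependence on the confidence $\delta$.** The standard remedy is to clip gradients by their norm. For $p=2$, the basic analyses give a confidence term $DS\sqrt{\log(1/\delta)/n}$ [NNTJ19, GDG20]. Das, Nagaraj, Pal, Suggala and Varshney [DNPSV24] improved the leading term to $D\sqrt{\sigma S\log(1/\delta)/n}$, up to an iterated logarithm. This is still $r^{1/4}$ times the sub-Gaussian term.

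**Question 1.** *Can general convex objectives be minimized at the sub-Gaussian rate when the noise has only finite variance? Can this be done efficiently?*

**Dependence on the moment $p$ and the outlier rate $\epsilon$.** For $p\le2$, Liu [Liu25] determined the optimal noise term in expectation. His high-probability bound has the confidence term $D\sigma r^{\frac{p-1}{2p}}(\log(1/\delta)/n)^{1-1/p}$, which does not match the lower bound. With outliers, the methods known to attain $D\sigma\sqrt\epsilon$ need finite variance, and their sampling error grows with $d$ [DKKLSS19, PSBR20, GLZW25].

**Question 2.** *What is the optimal dimension-free rate, jointly in $r$, $\delta$ and $\epsilon$, for every $p\in(1,2]$?*

### 1.2 Our Results

Throughout, $\delta\in(0,1/2)$, and we set

$$\beta:=\frac{r+\log(1/\delta)}{n}+\epsilon,\qquad \ell:=\lceil\log(8/\delta)+\epsilon n\rceil .$$

The algorithms are given the parameters that appear in their bounds.

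#### 1.2.1 Lipschitz Objectives

**Theorem 1.2 (Main result).** *Suppose $\|\nabla F\|_2\le G$ on $W$. Under Oracle Model 2, a deterministic polynomial-time algorithm outputs $\widehat w$ such that, with probability at least $1-\delta$,*

$$F(\widehat w)-F(w^*)\lesssim D\,\mathcal E,\qquad \mathcal E:=\frac{G+S}{\sqrt n}+\sigma\beta^{1-1/p}+G\Big(\frac{\log(1/\delta)}{n}+\epsilon\Big).$$

*The algorithm stores $O(\ell)$ vectors if $p=2$, and $O(\ell+r)$ vectors in general.*

The implied constant is absolute. Taking $p=2$ and $\epsilon=0$ gives the bound in the abstract and answers Question 1. The noise term cannot be improved.

**Proposition 1.3.** *Let $\beta\le1$ and $\delta<1/4$. For every algorithm there is an instance with linear $F$ on which the error is $\gtrsim D\min\{G,\sigma\beta^{1-1/p}\}$ with probability greater than $\delta$.*

The term $DG/\sqrt n$ is necessary in high dimension even without noise [NY83]. When $\beta\le1$, the term $S/\sqrt n$ is at most $\sigma\beta^{1-1/p}$. The last term of $\mathcal E$ is dominated by the others if either

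$$G\le\sigma\beta^{-1/p}\qquad\text{or}\qquad \log(1/\delta)+\epsilon n\le\sqrt n .$$

In both cases Theorem 1.2, together with the trivial bound $DG$, is optimal up to a constant. This answers Question 2 in those regimes. They include the usual normalization in which (1) bounds the moments of the whole stochastic gradient, since then $G\le\sigma$.

#### 1.2.2 Strongly Convex and Smooth Objectives

**Corollary 1.4.** *If $F$ in Theorem 1.2 is also $\alpha$-strongly convex, then error $O(\mathcal E^2/\alpha)$ is achievable in polynomial time, with probability at least $1-\delta$.*

For smooth objectives we need no bound on the gradient, and we obtain acceleration.

**Theorem 1.5.** *Suppose $\nabla F$ is $L$-Lipschitz. Let $m\ge\ell$ be an integer with $m+\log n\le cn$, where $c$ is a small absolute constant. Under Oracle Model 2, a polynomial-time algorithm outputs $\widehat w$ such that, with probability at least $1-\delta$,*

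$$F(\widehat w)-F(w^*)\lesssim\frac{LD^2\,m(m+\log n)}{n^2}+D\Big(\sigma+\frac S{\sqrt m}\Big)\Big(\frac mn\Big)^{1-1/p}.$$

For $p=2$ and $m=\ell$, the second term is the sub-Gaussian rate. For general $p$ and $m=\ell+\lceil r\rceil$, it is $O(D\sigma\beta^{1-1/p})$.

Three points remain open. We do not know whether the last term of $\mathcal E$ is needed outside the two regimes above. Our adversary cannot see future noise. Our memory is $O(d\log(1/\delta))$ in the basic case, whereas clipped SGD uses $O(d)$.

### 1.3 Related Work

The closest results are those of [DNPSV24] and [Liu25], discussed above. Their geometric-mean confidence term goes back to the norm-truncated mean of Catoni and Giulini [CG18]. Norm-based rejection in online learning appears in [vESKK21]. Bartl and Mendelson [BM22] obtain Gaussian-type bounds for stochastic optimization under local regularity assumptions, using tournaments that are not known to be efficient.

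Gao, Lowy, Zhou and Wright [GLZW25] obtain the rate $\widetilde O\big(D\sigma(\sqrt\epsilon+\sqrt{d\log(1/\delta)/n})\big)$ for smooth population risks, and treat nonsmooth ones by smoothing. They reuse samples and allow the adversary to inspect the entire sample, so their contamination model is stronger than ours.

Mean estimation without a variance was studied in [CTBJ22], and linear regression without a variance recently in [TLSJ26]. Streaming robust estimation was initiated in [DKPP22].

Our starting point is the work of Pittas and Pensia [PP24], which builds on [SCV18, DL22, DKP20]. We also borrow three tools:

- the barrier potential of [BSS12], in the regret-minimization form of [ALO15];
- the use of such barriers to process random vectors one at a time [SV13, CSV17];
- the Frequent Directions sketch [Lib13].

The link between outlier filters and matrix regret bounds is developed in [HLZ20].

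### 1.4 Overview of Techniques

The error of stochastic gradient descent is governed by the scalar sum $\sum_t\langle\xi_t,w_t-w^*\rangle$. If we knew $w^*$, we could clip its terms at the scale $\sigma$ and obtain the desired rate. Norm clipping avoids knowing $w^*$, but it has to work at the larger scale $S$.

We instead discard a few responses so that the remaining noise has bounded second moment in *every* direction. By Cauchy–Schwarz, a small set of outliers or rare large responses then has little effect in the unknown direction.

**The offline idea.** Pittas and Pensia show that vectors with a small first absolute moment in every direction contain a large subset with bounded second moment [PP24, Propositions 3.1 and 4.1]. Their argument has three steps.

1. Given a positive semidefinite $\mathbf M$ of unit trace, discard the vectors $x$ for which $x^\top\mathbf Mx$ is large.
2. Use Gaussian rounding to show that few vectors are discarded.
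3. Use min-max duality to obtain one subset that works for every $\mathbf M$.

Gaussian rounding needs only low moments, and it is what lets us handle $p<2$. Two obstacles prevent us from applying the rest directly.

**Decisions cannot be revised.** An accepted gradient changes all later queries, so we cannot solve a min-max problem at the end. We replace duality by a player who announces a matrix $\mathbf M_t$ before each response and has small regret. Fresh noise is then tested against a matrix that does not depend on it. Matrix multiplicative weights would lose a factor $\log d$, so we use a barrier potential to which zero eigenvalues contribute nothing.

**The mean is unknown and changes.** We observe $g_t=\nabla F(w_t)+\xi_t$, and never $\xi_t$ alone. Treating all of $g_t$ as noise would replace $\sigma$ by $\sigma+G$. Instead we regard the true gradient as a bounded perturbation and choose it *after* the matrix. We subtract the vector of norm at most $G$ that best explains $g_t$ in the current quadratic form. This vector may be far from the true gradient, but the residual it leaves is no larger, in that form, than the true noise.

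### 1.5 Organization

Section 2 collects preliminaries. Section 3 proves the rounding and regret lemmas. Section 4 combines them into a rule for accepting responses. Sections 5 and 6 prove the optimization results, and Appendix A proves the lower bound.

## 2 Preliminaries

**Notation.** For $\mathbf M\succeq0$, let $\|x\|_{\mathbf M}=\sqrt{x^\top\mathbf Mx}$. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. Projection onto $W$ is denoted $\Pi_W$.

The $\sigma$-field $\mathcal F_t$ contains everything up to step $t$, including the noise and the adversary's actions. We write $\mathbf E_t$ for expectation given $\mathcal F_{t-1}$, and call $\mathcal F_{t-1}$-measurable quantities *predictable*. Running times count arithmetic operations, with eigenvalue problems and scalar equations solved exactly.

**Fact 2.1.** *If $Z_t\le1$ is $\mathcal F_t$-measurable and square-integrable, then with probability at least $1-e^{-\ell}$,*

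$$\sum_tZ_t\le\ell+\sum_t\mathbf E_t[Z_t+Z_t^2].$$

*Proof.* We have $e^z\le1+z+z^2$ for $z\le1$. Hence $\exp\big(\sum_{s\le t}(Z_s-\mathbf E_s[Z_s+Z_s^2])\big)$ is a supermartingale. Apply Markov's inequality. ∎

The next fact is used only for smooth objectives.

**Fact 2.2** (see [ZJS22]). *There is a deterministic polynomial-time algorithm with the following guarantee. It receives $\rho$ and points $x_1,\dots,x_b$. If some $\mu$ and some index set $I$ with $|I|\ge0.9b$ satisfy $\frac1{|I|}\sum_{i\in I}(x_i-\mu)(x_i-\mu)^\top\preceq\rho^2\mathbf I$, then its output is within $O(\rho)$ of $\mu$.*

## 3 From Directions to Matrices

### 3.1 Gaussian Rounding

The first lemma is a $p$-th moment version of the rank-one case of [PP24, Proposition 3.1].

**Lemma 3.1.** *Suppose $\mathbf E|\langle v,\xi\rangle|^p\le\sigma^p$ for every unit $v$, where $p\in[1,2]$. Then every $\mathbf M\succeq0$ satisfies*

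$$\mathbf E\|\xi\|_{\mathbf M}^p\le\tfrac\pi2\,\sigma^p(\operatorname{tr}\mathbf M)^{p/2}.$$

*Proof.* Let $z\sim\mathcal N(0,\mathbf M)$ be independent of $\xi$. Given $\xi$, the variable $\langle z,\xi\rangle$ is Gaussian with variance $\|\xi\|_{\mathbf M}^2$. Therefore

$$\mathbf E_z|\langle z,\xi\rangle|^p\ge\big(\mathbf E_z|\langle z,\xi\rangle|\big)^p\ge\tfrac2\pi\|\xi\|_{\mathbf M}^p .$$

Integrating over $\xi$ first gives $\mathbf E|\langle z,\xi\rangle|^p\le\sigma^p\,\mathbf E\|z\|_2^p\le\sigma^p(\operatorname{tr}\mathbf M)^{p/2}$. ∎

### 3.2 A Causal Substitute for Min-Max Duality

Fix a positive integer $m$. For $\mathbf A\succeq0$ and $s>\lambda_{\max}(\mathbf A)$, define

$$\phi(\mathbf A,s):=s+m\operatorname{tr}\big[(s\mathbf I-\mathbf A)^{-1}-s^{-1}\mathbf I\big].$$

Let $\Phi(\mathbf A)$ be the minimum of $\phi(\mathbf A,s)$ over all such $s$ with $s\ge m$. It is attained, because $\phi$ diverges as $s\to\infty$ and, when $\mathbf A\neq0$, as $s\downarrow\lambda_{\max}(\mathbf A)$. At the minimizer $s$, set

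$$\mathbf B:=(s\mathbf I-\mathbf A)^{-1},\qquad \mathbf M(\mathbf A):=m\,(\mathbf B^2-s^{-2}\mathbf I)\succeq0 .$$

The derivative $\partial_s\phi=1-\operatorname{tr}\mathbf M(\mathbf A)$ is nonnegative at the minimizer. Hence

$$\operatorname{tr}\mathbf M(\mathbf A)\le1.\tag{2}$$

To save memory we use the Frequent Directions step. Let $\theta$ be the $(m+1)$-st largest eigenvalue of $\mathbf A$, or $0$ if $d\le m$. The matrix $\operatorname{Shrink}(\mathbf A)$ is obtained by replacing each eigenvalue $\lambda$ by $(\lambda-\theta)_+$. It has rank at most $m$.

**Lemma 3.2.** *Let $\mathbf A_0=0$ and $\mathbf A_j=\operatorname{Shrink}(\mathbf A_{j-1}+e_je_j^\top)$. Suppose that, for every $j$,*

$$e_j^\top\big(\mathbf M(\mathbf A_{j-1})+\mathbf I/m\big)e_j\le q_j\le\tfrac12 .$$

*Then $\sum_je_je_j^\top\preceq\big(m+3\sum_jq_j\big)\mathbf I$.*

*Proof.* Consider one step and drop the index. Since $s\ge m$,

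$$m\mathbf B^2\preceq\mathbf M(\mathbf A)+\mathbf I/m,\qquad \mathbf B\preceq\tfrac12(m\mathbf B^2+\mathbf I/m)\preceq\mathbf M(\mathbf A)+\mathbf I/m .$$

Thus $e^\top\mathbf Be\le1/2$, which implies $s>\lambda_{\max}(\mathbf A+ee^\top)$. The Sherman–Morrison formula gives

$$\Phi(\mathbf A+ee^\top)\le\phi(\mathbf A+ee^\top,s)=\Phi(\mathbf A)+\frac{m\,e^\top\mathbf B^2e}{1-e^\top\mathbf Be}\le\Phi(\mathbf A)+2q .$$

Shrinking lowers eigenvalues, so it does not increase $\Phi$. We have $\Phi(0)=m$ and $\Phi\ge\lambda_{\max}$. The final matrix $\mathbf A$ therefore satisfies $\lambda_{\max}(\mathbf A)\le m+2\sum_jq_j$.

Let $\theta_j$ be the threshold in the $j$-th shrinking step. That step subtracts a matrix that is at most $\theta_j\mathbf I$ and has trace at least $m\theta_j$. Consequently,

$$\sum_je_je_j^\top\preceq\mathbf A+\Big(\sum_j\theta_j\Big)\mathbf I,\qquad \sum_j\theta_j\le\frac1m\sum_j\|e_j\|_2^2\le\sum_jq_j .$$

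Combining the bounds proves the lemma. ∎

## 4 Screening a Stream of Gradients

We now state the acceptance rule for a general stream of at most $n$ responses. At step $t$, the clean response is $\mu_t+\xi_t$, where $\mu_t$ is predictable and $\xi_t$ satisfies (1). The observed response $g_t$ equals the clean one outside a set $\mathcal B$ of corrupted steps.

The rule also receives a predictable vector $a_t$, which in the applications is the rescaled iterate. Its threshold is

$$\tau:=\Big(\sigma+\frac S{\sqrt m}\Big)\Big(\frac nm\Big)^{1/p}.\tag{3}$$

> **Algorithm 1: Screen$(m,\tau,G)$**
>
> Initialize $\mathbf A=0$. At step $t$:
>
> 1. Set $\mathbf Q_t=\mathbf M(\mathbf A)+a_ta_t^\top+\mathbf I/m$, and receive $g_t$.
> 2. Let $h_t$ minimize $\|g_t-h\|_{\mathbf Q_t}$ over $\|h\|_2\le G$.
> 3. Set $e_t=(g_t-h_t)/\tau$ and $q_t=\|e_t\|_{\mathbf Q_t}^2$.
> 4. If $q_t\le1/2$, **accept** and set $\mathbf A\gets\operatorname{Shrink}(\mathbf A+e_te_t^\top)$. Otherwise **reject**.

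The matrices $\mathbf A$ and $\mathbf Q_t-\mathbf I/m$ have rank at most $m+1$, so the rule stores $O(m)$ vectors. Step 2 reduces to a scalar equation for a Lagrange multiplier.

**Theorem 4.1.** *Let $\ell\le m$ be positive integers, and suppose $|\mathcal B|\le\ell$. Fix a vector $u$ such that $u$, $a_t$ and $v_t:=a_t-u$ always have norm at most $1$. Let $\mathcal I$ be the set of accepted steps. There is an event of probability at least $1-4e^{-\ell}$ on which the following hold, provided $\|\mu_t\|_2\le G$ for all $t$:*

1. *At most $18m$ steps are rejected.*
2. *$\sum_{t\in\mathcal I}e_te_t^\top\preceq28m\,\mathbf I$.*
3. *$\sum_{t\in\mathcal I}\|g_t-\mu_t\|_2^2\le9m(\tau\sqrt m+2G)^2$.*
4. *$\sum_{t\in\mathcal I}\langle\mu_t-g_t,v_t\rangle\le49m\tau+4G\ell$.*

### 4.1 The Good Event

The following variables are defined from the clean noise at every step, including corrupted ones:

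$$X_t=\min\{\|\xi_t\|_{\mathbf Q_t}^2/\tau^2,\,1\},\qquad Y_t=-\langle\xi_t,v_t\rangle,$$

$$Z_t=\max\{-1,\min\{1,Y_t/\tau\}\},\qquad U_t=\min\{(|Y_t|-\tau)_+,\,2G\}.$$

Let $\mathcal H=\{t:|Y_t|>\tau\}$.

**Lemma 4.2.** *With probability at least $1-4e^{-\ell}$,*

$$\sum_tX_t\le8m,\qquad \sum_tZ_t\le3m,\qquad |\mathcal H|\le3m,\qquad \sum_tU_t\le2m\tau+2G\ell .$$

*Proof.* The matrix $\mathbf Q_t-\mathbf I/m$ is predictable and positive semidefinite, and by (2) its trace is at most $2$. Lemma 3.1 and the subadditivity of $x\mapsto x^{p/2}$ give

$$\mathbf E_tX_t\le\frac{\mathbf E_t\|\xi_t\|_{\mathbf Q_t}^p}{\tau^p}\le\frac{\pi\sigma^p+(S/\sqrt m)^p}{\tau^p}\le\frac{\pi m}{n}.$$

Since $X_t\in[0,1]$, Fact 2.1 yields $\sum_tX_t\le\ell+2\pi m\le8m$.

Next, $\mathbf E_tY_t=0$ and $\mathbf E_t|Y_t/\tau|^p\le m/n$. Each of

$$Z_t^2,\qquad \mathbb 1\{|Y_t|>\tau\},\qquad (|Y_t|/\tau-1)_+$$

is at most $|Y_t/\tau|^p$. In particular, $\mathbf E_tZ_t=\mathbf E_t[Z_t-Y_t/\tau]\le m/n$ and $\mathbf E_tU_t\le m\tau/n$.

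The remaining three bounds follow by applying Fact 2.1 to $Z_t$, to the indicator, and to $U_t/(2G)$. The last bound is trivial if $G=0$. ∎

### 4.2 Proof of Theorem 4.1

We work on the event of Lemma 4.2. The rest of the argument is deterministic.

**Few rejections.** At a clean step, $h=\mu_t$ is feasible in Step 2, so $\min\{q_t,1\}\le X_t$. Therefore

$$\sum_t\min\{q_t,1\}\le8m+|\mathcal B|\le9m.\tag{4}$$

Each rejection contributes more than $1/2$ to this sum, which proves item 1.

**Bounded second moment.** By (4), $\sum_{t\in\mathcal I}q_t\le9m$. Lemma 3.2, applied to the accepted steps, gives item 2. We also have $\langle e_t,a_t\rangle^2\le q_t$. The triangle inequality now yields

$$\Big(\sum_{t\in\mathcal I}\langle e_t,v_t\rangle^2\Big)^{1/2}\le\sqrt{9m}+\sqrt{28m}\le9\sqrt m.\tag{5}$$

**Squared errors.** At every step,

$$g_t-\mu_t=\tau e_t+(h_t-\mu_t),\qquad \|h_t-\mu_t\|_2\le2G.\tag{6}$$

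An accepted step has $\|e_t\|_2^2\le mq_t\le m$, so $\|g_t-\mu_t\|_2\le R:=\tau\sqrt m+2G$.

If that step is also clean, then $\|\xi_t\|_2^2\le m\|\xi_t\|_{\mathbf Q_t}^2$ and $R^2\ge m\tau^2$ give

$$\|g_t-\mu_t\|_2^2=\min\{\|\xi_t\|_2^2,R^2\}\le R^2X_t .$$

Summing over clean and corrupted accepted steps gives at most $R^2(8m+|\mathcal B|)$. This proves item 3.

**Error in the unknown direction.** By (6),

$$|\langle g_t-\mu_t,v_t\rangle|\le\tau|\langle e_t,v_t\rangle|+2G.\tag{7}$$

There are at most $\ell\le m$ corrupted steps. By (5), (7) and Cauchy–Schwarz, the accepted ones contribute at most $9m\tau+2G\ell$ to the sum in item 4.

Let $\mathcal C=\mathcal I\setminus\mathcal B$. For $t\in\mathcal C$,

$$\langle\mu_t-g_t,v_t\rangle=Y_t\le\tau Z_t+(|Y_t|-\tau)_+ .$$

At most $19m$ steps lie outside $\mathcal C$, and $|Z_t|\le1$. Hence $\sum_{t\in\mathcal C}Z_t\le22m$.

The second term vanishes outside $\mathcal H$. For $t\in\mathcal C\cap\mathcal H$ we have

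$$(|Y_t|-\tau)_+\le\tau|\langle e_t,v_t\rangle|+U_t .$$

Indeed, if the left side is at most $2G$, it equals $U_t$. Otherwise $U_t=2G$, and the inequality follows from (7). Using (5) and Lemma 4.2,

$$\sum_{t\in\mathcal C}(|Y_t|-\tau)_+\le\tau\sqrt{3m}\cdot9\sqrt m+2m\tau+2G\ell\le18m\tau+2G\ell .$$

The three contributions add up to at most $49m\tau+4G\ell$, which proves item 4. ∎

## 5 Lipschitz Objectives: Proof of Theorem 1.2

If $\ell>n/36$, any point of $W$ has error at most $DG\lesssim D\mathcal E$. So assume $\ell\le n/36$. Take $m=\ell$ if $p=2$, and $m=\min\{\ell+\lceil r\rceil,\lfloor n/36\rfloor\}$ otherwise.

> **Algorithm 2: Screened gradient descent**
>
> Choose $w_1\in W$ and set $\gamma=D/(G\sqrt n+m\tau)$. For $t=1,\dots,n$:
>
> 1. Query $w_t$. Pass the response $g_t$ to Screen$(m,\tau,G)$ with $a_t=(w_t-w_1)/D$.
> 2. If it is accepted, set $w_{t+1}=\Pi_W(w_t-\gamma g_t)$. Otherwise set $w_{t+1}=w_t$.
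>
> Return the average $\widehat w$ of the points $w_t$ with $t\in\mathcal I$, or $w_1$ if $\mathcal I$ is empty.

*Proof of Theorem 1.2.* Apply Theorem 4.1 with $\mu_t=\nabla F(w_t)$ and $u=(w^*-w_1)/D$. Its conclusions hold with probability at least $1-\delta/2$. Item 1 gives $|\mathcal I|\ge n/2$, and item 3 gives

$$\sum_{t\in\mathcal I}\|g_t\|_2^2\lesssim nG^2+m^2\tau^2 .$$

Projection is nonexpansive, so telescoping $\|w_t-w^*\|_2^2$ yields

$$\sum_{t\in\mathcal I}\langle g_t,w_t-w^*\rangle\le\frac{D^2}{2\gamma}+\frac\gamma2\sum_{t\in\mathcal I}\|g_t\|_2^2\lesssim D(G\sqrt n+m\tau).$$

Adding $D$ times item 4 and using convexity, we obtain

$$F(\widehat w)-F(w^*)\le\frac1{|\mathcal I|}\sum_{t\in\mathcal I}\langle\nabla F(w_t),w_t-w^*\rangle\lesssim D\Big(\frac G{\sqrt n}+\frac{m\tau}n+\frac{G\ell}n\Big).$$

The terms involving $G$ are $O(\mathcal E)$. It remains to bound $m\tau/n=(\sigma+S/\sqrt m)(m/n)^{1-1/p}$.

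- If $p=2$, it equals $\sigma\sqrt{\ell/n}+S/\sqrt n$.
- If $p<2$ and $m\ge r$, it is at most $2\sigma(m/n)^{1-1/p}\lesssim\sigma\beta^{1-1/p}$.
- If $p<2$ and $m<r$, then $m=\lfloor n/36\rfloor$, and it is at most $2S/\sqrt m\lesssim S/\sqrt n$.

Each of these is $O(\mathcal E)$. ∎

*Proof of Corollary 1.4.* We use the standard method of restarts. Assume $n\ge2$ and let $J=\lfloor\log_2n\rfloor$. We run epochs $j=J,J-1,\dots,1$. Epoch $j$ makes $\lfloor n/2^j\rfloor$ calls, has failure probability $\delta/2^j$, and allows for all $\epsilon n$ corruptions.

By Theorem 1.2, on a domain of diameter $\Delta$ this epoch has error at most $C4^j\mathcal E\Delta$, for an absolute constant $C\ge1$. Set $\rho_j=64C\cdot16^j\mathcal E/\alpha$. Epoch $j$ runs on the points of $W$ within distance $\rho_{j+1}$ of the previous output $\widehat w_{j+1}$.

Strong convexity and the gradient bound put every point of $W$ within $2G/\alpha\le\rho_{J+1}$ of $w^*$. So the starting point $\widehat w_{J+1}$ may be arbitrary. If $\|\widehat w_{j+1}-w^*\|_2\le\rho_{j+1}$ and epoch $j$ succeeds, then

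$$\tfrac\alpha2\|\widehat w_j-w^*\|_2^2\le F(\widehat w_j)-F(w^*)\le2C4^j\mathcal E\rho_{j+1}\le\tfrac\alpha2\rho_j^2 .$$

By induction and a union bound, the last epoch has error at most $\frac\alpha2\rho_1^2\lesssim\mathcal E^2/\alpha$ with probability at least $1-\delta$. ∎

## 6 Smooth Objectives: Proof of Theorem 1.5

An accelerated method moves its query point slowly. A rough gradient estimate therefore stays useful for many steps, and subtracting it lets us screen with a small radius $G$.

**The accelerated method.** We use the scheme of Lan [Lan12]. Let $\Gamma_k=k(k+1)/2$ and $x_0=w_1\in W$. Iteration $k$ obtains a response $\widetilde g_k$ at $y_k$, where

$$y_k=\frac{\Gamma_{k-1}x_{k-1}+kw_k}{\Gamma_k},\qquad w_{k+1}=\Pi_W(w_k-\gamma k\widetilde g_k),\qquad x_k=\frac{\Gamma_{k-1}x_{k-1}+kw_{k+1}}{\Gamma_k}.$$

Write $\zeta_k=\widetilde g_k-\nabla F(y_k)$ and $\Delta_k=w_{k+1}-w_k$. We have $x_k-y_k=k\Delta_k/\Gamma_k$ and $k^2\le2\Gamma_k$. Smoothness and convexity therefore give

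$$\Gamma_k\big(F(x_k)-F(w^*)\big)\le\Gamma_{k-1}\big(F(x_{k-1})-F(w^*)\big)+k\langle\widetilde g_k-\zeta_k,w_{k+1}-w^*\rangle+L\|\Delta_k\|_2^2 .$$

The projection step and Young's inequality give

$$k\langle\widetilde g_k,w_{k+1}-w^*\rangle\le\frac{\|w_k-w^*\|_2^2-\|w_{k+1}-w^*\|_2^2-\|\Delta_k\|_2^2}{2\gamma},$$

$$-k\langle\zeta_k,\Delta_k\rangle\le\gamma k^2\|\zeta_k\|_2^2+\frac{\|\Delta_k\|_2^2}{4\gamma}.$$

If $\gamma\le1/(4L)$, summing over $N$ iterations yields

$$\Gamma_N\big(F(x_N)-F(w^*)\big)\le\frac{D^2}{2\gamma}-\sum_{k\le N}k\langle\zeta_k,w_k-w^*\rangle+\gamma\sum_{k\le N}k^2\|\zeta_k\|_2^2.\tag{8}$$

The definitions also give $\|y_{k+1}-y_k\|_2\le4D/(k+1)$. Treating $k\le2b$ and $k>2b$ separately, we conclude that for every $b\ge1$,

$$k\,\|y_k-y_j\|_2\le8bD\qquad\text{whenever }k-b\le j\le k.\tag{9}$$

**Rough gradient estimates.** Let $m'=m+\lceil\log n\rceil$ and $b=200m'$. Divide the calls into rounds of length $2b$. The first $b$ calls of a round query the current point $y_j$, and we apply Fact 2.2 to the responses to obtain an estimate $\widehat\mu$.

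To analyze $\widehat\mu$, apply Theorem 4.1 to the clean noise vectors of these $b$ calls. Use $(b,m',m',0)$ in place of $(n,m,\ell,G)$, and take $\mu_t=a_t=u=0$. The threshold for these parameters is at most $200\tau$.

By items 1 and 2, with probability at least $1-4e^{-m'}$, all but $18m'$ of the noise vectors satisfy $\sum\xi_t\xi_t^\top\preceq O(m'\tau^2)\mathbf I$. At most $m'$ responses are corrupted, and $19m'<0.1b$. So Fact 2.2 applies with $\rho=O(\tau)$ and gives

$$\|\widehat\mu-\nabla F(y_j)\|_2\le C\tau\tag{10}$$

for an absolute constant $C$. By a union bound, (10) holds in every round with probability at least $1-\delta/2$.

**Screening.** The other $b$ calls of each round feed a single run of Screen$(m,\tau,G)$, which continues across rounds. Set

$$G=8LDb/n+C\tau,\qquad E=m(\tau+G),\qquad \gamma=D/(nE).$$

Since $nE\ge8LDb$, we have $\gamma\le1/(4L)$.

When the current iteration is $k$, we query $y_k$ and receive a response $g$. We pass $\frac kn(g-\widehat\mu)$ to Screen, with $a_t=(w_k-w_1)/D$. If it is accepted, we perform iteration $k$ with $\widetilde g_k=g$. Otherwise $k$ is unchanged. The output is the last iterate $x_N$.

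The index $k\le n$ is predictable, so the rescaled noise satisfies (1). By (9) and (10), the rescaled mean $\frac kn(\nabla F(y_k)-\widehat\mu)$ has norm at most $G$. Thus Theorem 4.1 applies with $u=(w^*-w_1)/D$, and it fails with probability at most $\delta/2$.

For small $c$, at least $n/4$ calls are screened, and item 1 gives $N\ge n/8$. Items 4 and 3 give

$$-\sum_kk\langle\zeta_k,w_k-w^*\rangle\lesssim nDE,\qquad \sum_kk^2\|\zeta_k\|_2^2\lesssim n^2E^2 .$$

Substituting into (8), we obtain

$$F(x_N)-F(w^*)\lesssim\frac{DE}n\lesssim\frac{LD^2mb}{n^2}+\frac{Dm\tau}n .$$

By (3) and the choice of $b$, this is the claimed bound. ∎

## Appendix A: Proof of Proposition 1.3

The construction is of the standard rare-event type; compare [CTBJ22, Liu25]. Let $k\le r$ be a positive integer and $q\in(0,1]$. Let $W$ be the ball of radius $D/2$ in $\mathbb R^k$, and draw $\theta$ uniformly from $\{\pm1\}^k$. Set

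$$\lambda=\min\{G/q,\ \sigma q^{-1/p}/2\}.$$

On any query, the oracle returns $0$ with probability $1-q$. Otherwise it draws $J$ uniformly from $[k]$ and returns $\lambda\sqrt k\,\theta_J$ times the $J$-th basis vector. This is an unbiased oracle for

$$F(w)=q\lambda\langle\theta,w\rangle/\sqrt k,$$

which is $G$-Lipschitz.

The response has $L_p$ norm at most $q^{1/p}\lambda$ in each unit direction. Its length has $L_p$ norm $q^{1/p}\lambda\sqrt k$. Centering at most doubles these quantities, so (1) holds.

Suppose the observed responses reveal at most $k/2$ signs. The other signs are still uniform, so with conditional probability at least $1/2$ they contribute a nonnegative amount to $\langle\theta,\widehat w\rangle$. In that case the error is at least

$$q\lambda\Big(1-\frac1{\sqrt2}\Big)\frac D2\gtrsim D\min\{G,\sigma q^{1-1/p}\}.$$

We use three choices of parameters.

- **$k=\lfloor r\rfloor$ and $q=k/(4n)$.** By Markov's inequality, at most $k/2$ responses are nonzero with probability at least $1/2$.
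- **$k=1$ and $q=\log(1/\delta)/(4n)$.** All responses are zero with probability $(1-q)^n\ge\sqrt\delta$.
- **$k=1$ and $q=\epsilon/2$, if $\epsilon>0$.** The adversary replaces nonzero responses by zero while its budget lasts. By Markov's inequality, it erases all of them with probability at least $1/2$.

In each case the error event has probability at least $\min\{1/4,\sqrt\delta/2\}>\delta$, and hence does so for some fixed $\theta$. One of the three choices has $q\gtrsim\beta$. ∎
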